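\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{abstract}
We show that $L^p_tL^q_x$ Strichartz estimates with arbitrarily small derivative loss hold for fully anisotropic Maxwell equations with $C^3$-coefficients if $p\ge4$ and $4/p+3/q\le3/2$. This range is optimal already for constant coefficients, and it is strictly larger than the one given by dispersive decay. The result is false for $C^s$-coefficients with $s<3$. For rough coefficients we prove estimates with loss in the same range. If the first derivatives lie in $L^1_tL^\infty_x$, any loss above $1/(3p)$ suffices, which is optimal on the line $4/p+3/q=3/2$.
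\end{abstract}
\title[Fully anisotropic Maxwell equations: the sharp range]{Strichartz estimates for fully anisotropic Maxwell equations: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

An electromagnetic field in a linear medium solves
\begin{equation}\label{eq:Maxwell}
\left\{\begin{aligned}
\partial_t\cD&=\nabla\times\cH-\mathcal J_e,&\quad \nabla\cdot\cD&=\rho_e,&\quad \cD&=\eps\cE,\\
\partial_t\cB&=-\nabla\times\cE-\mathcal J_m,& \nabla\cdot\cB&=\rho_m,& \cB&=\mu\cH
\end{aligned}\right.
\end{equation}
for $(t,x)\in\R\times\R^3$. The permittivity $\eps(t,x)$ and the permeability $\mu(t,x)$ are real, symmetric, positive definite matrices. We write $\nabla=\nabla_x$, $D=-i\nabla$, $\partial=(\partial_t,\nabla)$, $u=(\cE,\cH)$, $\rho_{em}=(\rho_e,\rho_m)$, and
\[
A=\diag(\eps,\mu),\quad M(\xi)u=(-\xi\times\cH,\xi\times\cE),\quad Pu=\partial_t(Au)+iM(D)u.
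\]
The evolution equations in \eqref{eq:Maxwell} then read $Pu=-(\mathcal J_e,\mathcal J_m)$. For $T<\infty$, $2\le p,q\le\infty$, and $u\in C([0,T];L^2)$ we study the Strichartz estimates
\begin{equation}\label{eq:Str}
\begin{split}
\|\langle D\rangle^{-\beta}u\|_{L^p_TL^q}&\lesssim\|u(0)\|_{L^2}+\|Pu\|_{L^1_TL^2}\\
&\quad+\|\langle D\rangle^{\frac1p-1}\rho_{em}(0)\|_{L^2}+\|\langle D\rangle^{\frac1p-1}\partial_t\rho_{em}\|_{L^1_TL^2}.
\end{split}
\end{equation}
Scaling corresponds to $\beta=\rho$, where
\[
\rho=3\Big(\frac12-\frac1q\Big)-\frac1p,
\]
and we call $\beta-\rho$ the derivative loss.

For scalar wave equations, Tataru \cite{T2,T3} obtained the Euclidean estimates for $C^2$-coefficients, and estimates with loss $\frac1{3p}$ if the first derivatives of the coefficients belong to $L^1L^\infty$. Results of this type for Maxwell equations are due to Schippa and Schnaubelt \cite{SS2d} in two dimensions, and to Schippa \cite{S} for isotropic and partially anisotropic media. We consider the remaining case. A constant $A$ is called \emph{fully anisotropic} if $\mu^{-1}\eps$ has three distinct eigenvalues.

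\begin{assumption}\label{A}
The values of $A$ lie in a compact set $\cK$ of fully anisotropic matrices.
\end{assumption}

We do not require $\eps$ and $\mu$ to commute. The characteristic set is described by the Fresnel surface. It has four conical points, and one principal curvature vanishes along the Hamilton circles. For constant coefficients Liess \cite{L} proved the decay rate $|t|^{-1/2}$, which yields Strichartz estimates for
\begin{equation}\label{eq:old}
\frac2p+\frac1q\le\frac12.
\end{equation}
The closest earlier work is that of Schippa and Schnaubelt \cite{SS}, who treated variable coefficients in the range \eqref{eq:old}. They proved estimates with any loss above $\frac{2-s}{2p}$ for diagonal $A\in C^s$ with $0<s\le1$ and $\partial A\in L^2L^\infty$. For simultaneously diagonalizable $\eps,\mu\in C^1$ they obtained any loss above $\frac1{2p}$.

We show that the correct range is not \eqref{eq:old}, but
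\begin{equation}\label{eq:new}
p\ge4,\qquad\frac4p+\frac3q\le\frac32.
\end{equation}
For instance, $L^4L^\infty$ improves to $L^4L^6$, and $L^6_{t,x}$ to $L^{14/3}_{t,x}$. Functions in $C^s$ are understood to have finite $C^s$-norm.

\begin{theorem}\label{thm:main}
Let $A$ satisfy Assumption \ref{A} and let $1\le s\le3$. Suppose that $\partial A\in L^1_TL^\infty$ if $s=1$, and that $A\in C^s(\R^4)$ if $s>1$. If $(p,q)$ satisfies \eqref{eq:new}, then \eqref{eq:Str} holds for
\[
\beta>\rho+\frac{\sigma}{p},\qquad\sigma=\frac{3-s}{3+3s}.
\]
If in addition $s=3$, $q<\infty$, and $\frac4p+\frac3q<\frac32$, then \eqref{eq:Str} holds for $\beta=\rho$.
\end{theorem}

The case $s=1$ contains \cite[Theorems 1.1 and 1.2]{SS}. It enlarges the range, lowers the loss to $\frac1{3p}$, and weakens the assumptions on the coefficients and the charges. The next result shows in which respects Theorem \ref{thm:main} is optimal.

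\begin{theorem}\label{thm:sharp}
The following holds even if \eqref{eq:Str} is restricted to charge-free fields.
\begin{itemize}
\item[(a)] If $A$ is constant and fully anisotropic and \eqref{eq:Str} holds for all $\beta>\rho$, then $(p,q)$ satisfies \eqref{eq:new}.
\item[(b)] There is $A\in C^1(\R^4)$ satisfying Assumption \ref{A} for which \eqref{eq:Str} requires $\beta\ge\frac52(\frac12-\frac1q)$.
\item[(c)] For every $s<3$ there are $\kappa>0$ and $A\in C^s(\R^4)$ satisfying Assumption \ref{A} for which \eqref{eq:Str} requires $\beta\ge\frac{9+\kappa}4(\frac12-\frac1q)$.
\end{itemize}
\end{theorem}

On the line $\frac4p+\frac3q=\frac32$, the lower bounds in (b) and (c) equal $\rho+\frac1{3p}$ and $\rho+\frac\kappa{3p}$. Hence the loss for $s=1$ is sharp on this line. Moreover, in contrast to the wave equation, it takes three derivatives to recover the constant-coefficient range. We do not decide whether $\beta=\rho$ is allowed on this line for $s=3$. Nor do we claim that $\sigma$ is optimal for $1<s<3$, or off the line.

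The main step is an $L^{q'}\to L^q$ decay estimate with rate $|t|^{-1/2}$ for all $q>6$. It uses that the Hamilton circles are curved. Mandel and Schippa \cite{MS} had suggested that the special degeneracy along these circles might allow better restriction estimates; see \cite{IM,CS} for degenerate surfaces in the translation invariant setting. For variable coefficients we have no control on the order of degeneracy of the phase. We therefore split the kernel by an iteration over angular scales, which uses only a trilinear transversality estimate. It is modelled on the broad--narrow analysis of Bourgain and Guth \cite{BG} and on the pruning argument of Guth, Maldague, and Wang \cite{GMW}. The passage to rough coefficients through short time intervals follows \cite{BC,T2,T3}. The example in (b) adapts the wave guides of \cite{SmS,ST}.

\smallskip
\emph{Outline of the paper.} Section \ref{s:Fresnel} describes the Fresnel surface. In Section \ref{s:osc} we prove the kernel decomposition. Section \ref{s:dyadic} contains the frequency localized Strichartz estimate, from which we deduce Theorem \ref{thm:main} in Section \ref{s:short}. Theorem \ref{thm:sharp} is shown in Section \ref{s:sharp}.

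\section{The characteristic surface in the constant-coefficient case}\label{s:Fresnel}

In this section $A$ is constant and fully anisotropic. The geometry is classical, cf.\ \cite{L,MS}. We prove the two facts that we need.

The matrix $A^{-1}M(\xi)$ is self-adjoint with respect to $\langle A\cdot,\cdot\rangle$, and its kernel is spanned by $(\xi,0)$ and $(0,\xi)$. We apply the identity $N\xi\times N\cE=(\det N)N^{-t}(\xi\times\cE)$ with $N=\mu^{-1/2}$. It shows that, up to a linear change of $\xi$, the eigenvalues are those of the medium $(\mu^{-1/2}\eps\mu^{-1/2},1)$. If $\mu=1$, we can write
\[
\eps^{-1}=a+b(m_1m_2^t+m_2m_1^t)
\]
with $a,b>0$ and unit vectors $m_1,m_2$ at an angle $\varphi\in(0,\pi)$. The eigenvalues of $\eps^{-1}$ are $a$ and $a+b(\cos\varphi\pm1)$. The non-zero eigenvalues of $A^{-1}M(\xi)$ are $\pm H_+$ and $\pm H_-$, where $H_\pm^2/|\xi|^2$ are the eigenvalues of the compression of $\eps^{-1}$ to $\xi^\perp$. Thus
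\begin{equation}\label{eq:H}
H_\pm^2=a|\xi|^2+b(\xi\times m_1)\cdot(\xi\times m_2)\pm b|\xi\times m_1|\,|\xi\times m_2|.
\end{equation}
For general $A$ we set
\[
d(A,\xi)=|\xi|^{-2}(H_+^2-H_-^2).
\]
This function vanishes on two lines, the optic axes, and it is comparable to the angular distance from them. Both $d^2$ and $H_+^2+H_-^2$ are smooth in $(A,\xi)$ for $\xi\ne0$. Below $H$ denotes $H_+$ or $H_-$. By homogeneity, $\xi$ lies in the kernel of the Hessian $H_{\xi\xi}$.

\begin{lemma}\label{lem:cone}
Let $A\in\cK$, $|\xi|\sim1$, and $0<d\ll1$. Then the other two eigenvalues of $H_{\xi\xi}$ have moduli $\sim d^{-1}$ and $\sim1$.
\end{lemma}

\begin{proof}
We may assume $\mu=1$. It suffices to consider the restriction of $H$ to the plane $m_1+m_1^\perp$. We use polar coordinates $(r,\vartheta)$ centred at $m_1$, where $\vartheta$ is measured from the projection of $m_2$. With $z=1\mp\cos\vartheta\in[0,2]$, formula \eqref{eq:H} gives
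\[
H_\pm^2=a\pm(bz\sin\varphi)r+(a+bz\cos\varphi)r^2+O(r^3).
\]
Hence $H_\pm=\sqrt a+G_1(\vartheta)r+G_2(\vartheta)r^2+O(r^3)$, and this function is smooth in $(r,\vartheta)$ up to $r=0$. We find $G_1+G_1''=\pm b\sin\varphi/(2\sqrt a)\neq0$ and
\[
8a^{3/2}G_2=\big(2a+bz(\cos\varphi+1)\big)\big(2a+bz(\cos\varphi-1)\big).
\]
Both factors are positive since $\eps^{-1}$ is positive definite. In the polar frame the Hessian has diagonal entries $2G_2+O(r)$ and $(G_1+G_1'')/r+O(1)$, and its off-diagonal entries are bounded. The claim follows since $r\sim d$.
\end{proof}

\begin{lemma}\label{lem:Ham}
Let $H(\xi)=1$ and $d(A,\xi)\ne0$. Either $H_{\xi\xi}(\xi)$ has rank two, or there is a basis $w_1,w_2,w_3$ with $w_3=\xi$ such that for small $(\zeta,\omega)$
\begin{equation}\label{eq:normal}
H(\zeta w_1+\omega w_2+w_3)=1+e(\zeta,\omega)(\zeta-\zeta_0(\omega))^2.
\end{equation}
Here $e$ and $\zeta_0$ are smooth, $e(0,0)\neq0=\partial_\omega e(0,0)$, and $\zeta_0(0)=\zeta_0'(0)=0\ne\zeta_0''(0)$. Points of the second kind, called Hamilton points, exist for every $A$.
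\end{lemma}

\begin{proof}
Call a real triple $(\xi,\cE,\cH)$ a plane wave for $A$ if $\cD=\eps\cE=-\xi\times\cH$, $\cB=\mu\cH=\xi\times\cE$, and $\cE\cdot\cD=1$. Then also $\cH\cdot\cB=1$. For $v=\cE\times\cH$, expanding the triple products gives
\[
\cE=-v\times\cB,\qquad\cH=v\times\cD,\qquad\xi=\cD\times\cB,\qquad v\cdot\xi=1.
\]
So $(\xi,\cE,\cH)\mapsto(v,\cD,\cB)$ is a bijection between the plane waves for $A$ and those for $A^{-1}$. Off the optic axes, first order perturbation theory yields $\nabla H(\xi)=v$.

Suppose first that $v$ is not on an optic axis of $A^{-1}$. Let $H^*$ be the eigenvalue for $A^{-1}$ with $H^*(v)=1$. Then $\nabla H^*\circ\nabla H$ is the identity on $\{H=1\}$ near $\xi$, so that $H_{\xi\xi}$ has rank two.

Now let $v$ be a point on an optic axis of $A^{-1}$ at which $1$ is an eigenvalue. The plane waves $(v,\cD,\cB)$ form a circle in the two-dimensional eigenspace. The corresponding points $\cD\times\cB$ form an affine image $\Sigma$ of a circle in the plane $\{v\cdot\xi=1\}$. In a direction $v'$, the double eigenvalue splits to first order by the oscillation of $\xi\mapsto v'\cdot\xi$ over $\Sigma$. By \eqref{eq:H} this splitting is non-zero unless $v'\parallel v$. Hence $\Sigma$ is a non-degenerate ellipse.

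Let $\xi\in\Sigma$ be off the optic axes of $A$. On an arc of $\Sigma$ around $\xi$ we have $H=1$ and $\nabla H=v$. Thus the quartic polynomial $(H_+^2-1)(H_-^2-1)$, restricted to the plane, vanishes to second order on this arc. It is therefore a constant multiple of the square of the quadratic polynomial defining $\Sigma$. The constant is non-zero because the quartic is positive at infinity. This proves \eqref{eq:normal} if $w_2$ is tangent to $\Sigma$ and $w_1\in v^\perp$ is transversal to it. Replacing $w_1$ by $w_1+cw_2$ changes $\partial_\omega e(0,0)$ by $-2c\,e(0,0)\zeta_0''(0)$, so we can achieve $\partial_\omega e(0,0)=0$.
\end{proof}

\section{An oscillatory integral estimate}\label{s:osc}

Let $X,Y\subset\R^3$ be open balls, $J_0$ an interval of length at most one, and $\Lambda\ge1$. We consider the kernel
\begin{equation}\label{eq:K}
K(x,y)=\int_{J_0}\int_\R e^{i\Lambda l\Phi(x,y,\omega)}b(x,y,l,\omega)\,dl\,d\omega,
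\end{equation}
where $\Phi$ is real and $b$ is supported in $l\sim1$ and in a compact subset of $X\times Y$. We identify kernels with integral operators and assume the following on $X\times Y\times J_0$.
\begin{itemize}
\item[(i)] We have $|\partial_\omega\nabla_{x,y}\Phi|\lesssim1$ and $|\nabla_{x,y}^{k+2}\Phi|+|\nabla_{x,y}^k\partial_l^jb|\lesssim_{j,k}\Lambda^{k/2}$ for $j,k\ge0$.
\item[(ii)] The angle between $\nabla_x\Phi(x,y,\omega)$ and $\nabla_x\Phi(x,\bar y,\bar\omega)$ is $\gtrsim|\omega-\bar\omega|$.
\item[(iii)] We have $\nabla_x\Phi=\mathbf n+O(\Lambda^{-1/2})$, where $|G\partial_\omega^j\mathbf n-e_{j+1}|\le\frac1{10}$ for $j=0,1,2$. Here $(e_j)$ is the standard basis and $G$ is a constant matrix with $|G|+|G^{-1}|\lesssim1$.
\item[(iv)] Conditions (ii) and (iii) also hold with the roles of $x$ and $y$ exchanged.
\end{itemize}
No lower bound on any derivative $\partial_\omega^j\Phi$ is assumed.

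\begin{proposition}\label{prop:osc}
For $0<\delta<1$ there is $C_\delta$ with the following property. For every $\alpha\ge C_\delta\Lambda^{-1/4}$ we can write $K=K'+K''$, with both kernels supported in $X\times Y$, such that
\[
|K'|\lesssim_\delta\alpha^{1-\delta},\qquad|\langle K''f,g\rangle|\lesssim_\delta\alpha^{-2-\delta}\Lambda^{-3}\|f\|_{L^2}\|g\|_{L^2}
\]
whenever $\hat f$ and $\hat g$ are supported in $\{|\xi|\ge\Lambda/10\}$.
\end{proposition}

\begin{proof}
We may assume $\alpha<1$, since otherwise we take $K'=K$.

\emph{Step 1: The decomposition.} Let $N=N(\delta)$ be a large integer. We subdivide $J_0$ repeatedly into $N$ children of equal length, and stop at the first generation $n$ whose intervals have length at most $\alpha$. Then $N^n\le N/\alpha$. For an interval $J$ of generation $j$ we set
\[
\alpha_J=10^{n-j}\alpha,\qquad k_J(x,y)=\int_J\langle\Lambda\Phi(x,y,\omega)\rangle^{-2}d\omega.
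\]
Let $K_J$ be the contribution of $\omega\in J$ to \eqref{eq:K}. Integration by parts in $l$ gives $|K_J|\le C_0k_J$.

Fix a smooth function $\chi$ on $(0,\infty)$ with $0<\chi(t)\le\min(1,1/t)$, $\chi(t)=1$ for $t\le\frac12$, and $\chi(t)=1/t$ for $t\ge2$. In generation $n$ we put $m_J=k_J$ and $K_J'=K_J$. For earlier generations we sum over the children $I$ of $J$ and define
\begin{gather*}
\bar m_J=\sum_Im_I,\qquad\bar K_J=\sum_IK_I',\qquad\chi_J=\chi(\bar m_J/\alpha_J),\\
m_J=\chi_J\bar m_J,\qquad K_J'=\chi_J\bar K_J,\qquad K_J''=\bar K_J-K'_J.
\end{gather*}
By induction, $m_J\le\min(k_J,\alpha_J)$ and $|K_J'|\le C_0m_J$. We have $K=K'+K''$ with $K'=K'_{J_0}$ and $K''=\sum_JK_J''$, where the sum runs over the generations $j<n$. If $N^\delta\ge10$, then $|K'|\lesssim10^n\alpha\lesssim\alpha^{1-\delta}$.

From now on $J$ has generation $j<n$. Its length $\theta$ exceeds $\alpha$.

\emph{Step 2: The support of $K_J''$.} This kernel is supported in $E_J=\{\bar m_J\ge\alpha_J/2\}$. We claim that
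\begin{equation}\label{eq:sections}
\sup_y|\{x:(x,y)\in E_J\}|+\sup_x|\{y:(x,y)\in E_J\}|\lesssim_N(\alpha_J\Lambda)^{-3}.
\end{equation}
Each child satisfies $m_I\le\alpha_J/10$. The children with $m_I<\alpha_J/(10N)$ contribute less than $\alpha_J/10$ in total. At each point of $E_J$, at least five children therefore satisfy $k_I\ge\alpha_J/(10N)$. Three of them, say $I_1,I_2,I_3$, have mutual distance at least $\theta/N$.

Fix $y$ and $\omega_i\in I_i$. Using divided differences in $\omega$, define
\[
F(x)=\big(\Phi[\omega_1],\ \Phi[\omega_1,\omega_2],\ 2\Phi[\omega_1,\omega_2,\omega_3]\big).
\]
The corresponding divided differences of $\mathbf n$ are averages of $\mathbf n$, $\partial_\omega\mathbf n$, and $\partial^2_\omega\mathbf n$. The error term in (iii) contributes $O(N^2\theta^{-2}\Lambda^{-1/2})=O(N^2C_\delta^{-2})$ to $\nabla F$. For large $C_\delta$ we get $|G\nabla F_i-e_i|\le\frac15$. Since $X$ is convex, $F$ is injective with Jacobian $\sim1$.

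It follows that $x\mapsto(\Phi(x,y,\omega_i))_{i\le3}$ is injective with Jacobian $\sim\prod_{i<i'}|\omega_i-\omega_{i'}|\gtrsim_N\theta^3$. Changing variables and integrating over the $\omega_i$, we obtain
\[
\int_Xk_{I_1}k_{I_2}k_{I_3}\,dx\lesssim_N\Lambda^{-3}.
\]
By (iv) the same holds for the integral in $y$. Chebyshev's inequality and summation over the triples give \eqref{eq:sections}.

\emph{Step 3: Tangential derivatives.} Fix $(x,y)$ and a family of constant unit vector fields $V$ on $\R^6$ with $|V\Phi(x,y,\omega)|\lesssim\theta$ for all $\omega\in J$. Write $F\prec_Rm$ if $|V_1\cdots V_kF|\le R^km$ at $(x,y)$ for $0\le k\le4$ and all $V_i$ in the family.

Since $\Lambda^{1/2}\le\Lambda\theta$, condition (i) gives $k_I\prec_Rk_I$ and $K_I\prec_RC_0k_I$ for $I\subset J$, with $R\sim\Lambda\theta$. Such relations can be added without changing $R$. Because $|t^k\chi^{(k)}(t)|\lesssim\chi(t)$, the relation $\bar m_I\prec_R\bar m_I$ implies $\chi_I\prec_{CR}\chi_I$. By the Leibniz rule, each generation thus multiplies $R$ by a constant $C_1$ that depends only on $\chi$. Note also that $\bar m_J\le N\alpha_J$. If $N^\delta\ge C_1^4$, we conclude that
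\begin{equation}\label{eq:tang}
|V_1\cdots V_kK_J''(x,y)|\lesssim_N\alpha^{-\delta}\alpha_J(\Lambda\theta)^k,\qquad0\le k\le4.
\end{equation}

\emph{Step 4: Orthogonality.} Let $(\psi_\nu)$ be a smooth homogeneous partition of unity on $\R^3\setminus\{0\}$, adapted to cones of aperture $\sim\theta$ around a $\theta$-net of unit vectors $\nu$. With $\omega_J$ the centre of $J$, set
\[
K_J^{\nu,\nu'}=\psi_\nu(\nabla_x\Phi(\cdot,\omega_J))\,\psi_{\nu'}(\nabla_y\Phi(\cdot,\omega_J))\,K_J'',\qquad L_\nu=1-(\Lambda\theta)^{-2}\Delta_{\nu^\perp}.
\]
On the support of $K_J^{\nu,\nu'}$, Step 3 applies to $x$-derivatives orthogonal to $\nu$ and $y$-derivatives orthogonal to $\nu'$. By (i), each derivative of the cutoffs costs $O(\Lambda^{1/2})$. Hence \eqref{eq:tang} yields $|L_\nu^xL_{\nu'}^yK_J^{\nu,\nu'}|\lesssim\alpha^{-\delta}\alpha_J$.

Define $g_J(x)^2=\sum_\nu|L_\nu^{-1}g(x)|^2$, where we sum over those $\nu$ for which $\nabla_x\Phi(x,y,\omega_J)\in\supp\psi_\nu$ for some $y\in Y$. Define $f_J(y)$ in the symmetric way. At each point $(x,y)$ only $O(1)$ pairs $(\nu,\nu')$ contribute. Integration by parts, \eqref{eq:sections}, and Schur's test give
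\[
|\langle K_J''f,g\rangle|\lesssim\alpha^{-\delta}\alpha_J\iint_{E_J}g_J(x)f_J(y)\,dx\,dy\lesssim\alpha^{-\delta}\alpha_J^{-2}\Lambda^{-3}\|f_J\|_{L^2(Y)}\|g_J\|_{L^2(X)}.
\]
By (ii), for fixed $x$ each $\nu$ occurs for only $O(1)$ intervals $J$ of generation $j$. Summing over these intervals, we find
\[
\sum_J\|g_J\|_{L^2(X)}^2\lesssim\int\sum_\nu\Big(1+\frac{|\xi\times\nu|^2}{(\Lambda\theta)^2}\Big)^{-2}|\hat g(\xi)|^2d\xi\lesssim\|g\|_{L^2}^2,
\]
where we used $|\xi|\gtrsim\Lambda$. The same holds for $f$. We apply the Cauchy--Schwarz inequality in $J$ and sum the geometric series over the generations.
\end{proof}

\section{Proof of frequency localized Strichartz estimates}\label{s:dyadic}

For $\gamma\ge1$, let $\cS(\gamma)$ denote the functions whose derivatives of order $k\ge0$ in the space and frequency variables are $O_k(\gamma^k)$. Time is treated as a parameter. Let $\Pi$ be the orthogonal projection of $L^2(\R^3)^6$ onto pairs of gradient fields. For $u$ with spatial frequencies in $\{\lambda/2\le|\xi|\le2\lambda\}$ we set
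\[
\|u\|_{X(A)}=\|u\|_{L^\infty L^2}+\|(D_t+A^{-1}M(D))u\|_{L^1L^2}+\lambda^{\frac1p}\|\Pi Au\|_{L^pL^2}.
\]

\begin{proposition}\label{prop:dyadic}
Let $0<\kappa\le\frac18$, $\lambda\ge1$, and $\Gamma=\lambda^{1/2-\kappa}$. Suppose that $A,A^\flat:[0,1]\times\R^3\to\cK$ are smooth in $x$ and satisfy
\begin{gather}
\partial A\in\cS(\Gamma),\qquad\nabla^2A(t)\in g(t)\cS(\Gamma)\quad\text{with }\|g\|_{L^1(0,1)}\le1,\label{eq:A1}\\
\begin{gathered}
\|\partial A^\flat\|_{L^\infty}+\|\nabla^3A^\flat\|_{L^\infty}\lesssim1,\\
\|A-A^\flat\|_{L^\infty}+\|\nabla(A-A^\flat)\|_{L^1L^\infty}\lesssim\lambda^{-1/2}.
\end{gathered}\label{eq:A2}
\end{gather}
If $p\ge4$ and $\frac4p+\frac3q<\frac32$, then $\|u\|_{L^pL^q}\lesssim\lambda^\rho\|u\|_{X(A)}$ on $[0,1]$.
\end{proposition}

By Bernstein's inequality we may suppose that $p<\infty$ and that $\lambda$ is large. We use the semiclassical calculus for $\cS(\gamma)$ with parameter $h$, where $\gamma\lesssim h^{-1/2+\kappa'}$ for some $\kappa'>0$; see \cite[Chapter 4]{Z}. Such symbols define bounded operators on $L^2$. The usual expansions for composition, for change of quantization, and for $e^{-ih\nabla_y\cdot\nabla_\xi}$ hold, with a gain of $h\gamma^2$ in each order. In particular, $\Op(a)\Op(b)-\Op(ab)$ is bounded by $h$ times a product of $\cS(\gamma)$-seminorms of $\nabla_\xi a$ and $\nabla_xb$. Likewise, $a^w-\Op(a)$ is bounded by $h$ times a seminorm of $\nabla_x\nabla_\xi a$. Here $\Op(a)=a(t,x,hD)$, and $a^w$ is the Weyl quantization.

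\subsection{Reducing to scalar estimates}
Let $h=1/\lambda$. Choose radial cutoffs $\psi_0,\psi_1,\psi_2$ supported in $\{\frac14<|\xi|<4\}$, with $\psi_0=1$ on $\{\frac12\le|\xi|\le2\}$ and $\psi_{j+1}=1$ near $\supp\psi_j$. Set $S=\psi_2(D/\lambda)$.

Fix a small $r_1>0$ and a partition of unity $1=\chi_*+\sum_r\chi_r$ in the variable $d=d(A(t,x),\xi)$. Here $r=1$, or $r$ is dyadic with $\lambda^{-3/8}\le r\le r_1$. The function $\chi_*$ is supported in $d\lesssim\lambda^{-3/8}$, $\chi_1$ in $d\gtrsim r_1$, and the other $\chi_r$ in $d\sim r$. Note that $r^{-1}\le\Gamma$.

Let $\pi_0$ and $\pi_H$ be the spectral projections of $A^{-1}M(\xi)$ for the eigenvalues $0$ and $H\in\{\pm H_+,\pm H_-\}$. Then
\begin{equation}\label{eq:split}
u=S\Op(\psi_0\pi_0)u+S\Op(\psi_0\chi_*(1-\pi_0))u+\sum_{H,r}S\Op(\psi_0\chi_r\pi_H)u.
\end{equation}
The symbol $\pi_0$ is smooth for $\xi\neq0$ and satisfies $\pi_0=\pi_0A^{-1}\Pi(\xi)A$. Hence
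\[
\|\Op(\psi_0\pi_0)u\|_{L^2}\lesssim\|\Pi Au\|_{L^2}+\lambda^{-1}\|u\|_{L^2},
\]
and the first term in \eqref{eq:split} is estimated by Bernstein's inequality. For fixed $(t,x)$, the symbol in the second term has support of measure $O(\lambda^{-3/4})$. By the Cauchy--Schwarz inequality and interpolation, its operator has $L^2\to L^q$ norm $\lesssim\lambda^{\frac94(\frac12-\frac1q)}\le\lambda^\rho$.

Now fix $H$ and $r$, and let $v=\Op(\psi_0\chi_r\pi_H)u$. Let $\tilde\chi_r$ be a cutoff like $\chi_r$ that equals one near $\supp\chi_r$, and put $Q(t)=\Op(\psi_1\tilde\chi_r)$. Then $Q=QS$, and $v-Qv$ is $O(\lambda^{-\infty})\|u\|_{L^2}$ in $L^2$. For fixed $(t,x)$, the symbol of $Q$ is a sum of boundedly many bump functions adapted to boxes of size $1\times r\times r$. Thus
\begin{equation}\label{eq:Q}
\|Q\|_{L^2\to L^\infty}\lesssim\lambda^{3/2}r,\qquad\|Q\|_{L^q\to L^q}\lesssim1\quad(2\le q\le\infty).
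\end{equation}

We regularize $H$ as follows. In $2H_\pm^2=(H_+^2+H_-^2)\pm|\xi|^2d$ we multiply the last term by a cutoff in $d/r$ that vanishes near zero and equals one on a neighbourhood of $\supp\tilde\chi_r$. We then multiply the resulting function $H$ by a radial cutoff to an annulus which equals one for $\frac18\le|\xi|\le8$. Call the outcome $H_r$. Since $d^2$ is smooth and $d$ is Lipschitz, derivatives of $d$ of order $k$ are $O(d^{1-k})$. The spectral gap at $H$ is $\sim d$. Therefore
\begin{equation}\label{eq:symb}
|\nabla_{A,\xi}^{k+1}H_r|+|\nabla_{A,\xi}^k(\psi_0\chi_r\pi_H)|\lesssim r^{-k},\qquad k\ge0.
\end{equation}
From $\pi_HA^{-1}M=H\pi_H$, \eqref{eq:A1}, \eqref{eq:symb}, and the calculus we obtain at each time
\begin{equation}\label{eq:scalar}
\|(D_t+\lambda H_r^w)v\|_{L^2}\lesssim\|(D_t+A^{-1}M(D))u\|_{L^2}+r^{-1}\|u\|_{L^2}.
\end{equation}
Let $U(t_1,t_0)$ be the unitary propagator of $D_t+\lambda H_r^w$.

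\begin{proposition}\label{prop:disp}
Let $Z=SQ(t_1)U(t_1,t_0)Q(t_0)^*S$, $\tau=t_1-t_0>0$, and $\Lambda=\lambda\tau$. There is $c>0$ such that the following holds.
\begin{itemize}
\item[(a)] If $r=1$, $\tau\le c$, and $6<q<\infty$, then $\|Z\|_{L^{q'}\to L^q}\lesssim\lambda^{3(1-\frac2q)}\Lambda^{-\frac12}$.
\item[(b)] If $r\le r_1$, $\tau\le cr$, and $0<\delta\le\frac14$, then $\|Z\|_{L^1\to L^\infty}\lesssim\lambda^3r^{\frac32-\delta}\Lambda^{-\frac12}$.
\item[(c)] If $r\le r_1$ and $\tau\le cr^{3/2}$, then $\|Z\|_{L^1\to L^\infty}\lesssim\lambda^3r^{\frac12}\Lambda^{-1}$.
\end{itemize}
\end{proposition}

We first show that this implies Proposition \ref{prop:dyadic}. We use the $TT^*$-argument, the Hardy--Littlewood--Sobolev inequality, and Duhamel's formula with \eqref{eq:scalar}. For $r=1$, part (a) gives the desired bound for $SQv$ in $L^4L^q$, $q>6$.

For $r\le r_1$ we apply (b) on $O(r^{-1})$ intervals of length $cr$. We apply (c), interpolated with the $L^2$-bound, on $O(r^{-3/2})$ intervals of length $cr^{3/2}$. Summation in $\ell^4$ yields
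\[
\|SQv\|_{L^4L^\infty}\lesssim\lambda^{\frac54}r^{\frac34-\delta-\frac14}\|u\|_{X(A)},\qquad\|SQv\|_{L^4L^4}\lesssim\lambda^{\frac12}r^{\frac18-\frac38}\|u\|_{X(A)}.
\]
By H\"older's inequality,
\[
\|SQv\|_{L^4L^q}\lesssim\lambda^{\frac54-\frac3q}r^{\frac12-\frac3q-\delta}\|u\|_{X(A)}.
\]
The power of $r$ is positive if $q>6$ and $\delta$ is small. Interpolation with $L^\infty L^2$ and Bernstein's inequality give all pairs in Proposition \ref{prop:dyadic} with $p<\infty$, still with a positive power of $r$. So we can sum in \eqref{eq:split}. It remains to prove Proposition \ref{prop:disp}.

\subsection{Construction of a parametrix}\label{ss:par}
In parts (a) and (c) we set $\delta=\frac14$. If $\Lambda r\le r^{-2\delta}$, all assertions follow from \eqref{eq:Q}. We thus assume $\Lambda r>r^{-2\delta}$.

Put $L=\tau/r\le c$ and replace $(t,x)$ by $(t_0+\tau t,Lx)$. Then $U(t_1,t_0)$ becomes the propagator from time $0$ to time $1$ of $hD_t+\tilde H^w$, where from now on
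\[
h=\frac1{\lambda L}=\frac r\Lambda,\qquad\tilde H(t,x,\xi)=rH_r(A(t_0+\tau t,Lx),\xi).
\]
Let $\gamma=r^{-1}+L\Gamma$. Since $h\le r^{2+2\delta}$ and $L\Gamma\le h^{-1/2+\kappa}$, the calculus applies to $\cS(\gamma)$. By \eqref{eq:A1} and \eqref{eq:symb},
\begin{gather*}
\tilde H,\tilde H_\xi\in r\cS(\gamma),\qquad\tilde H_x\in rL\cS(\gamma),\\
\tilde H_{\xi\xi}\in\cS(\gamma),\qquad\tilde H_{x\xi}\in L\cS(\gamma),\qquad\tilde H_{xx}(t)\in L\tilde g(t)\cS(\gamma),
\end{gather*}
where $\tilde g(t)=1+\tau g(t_0+\tau t)$ has integral at most $2$.

Consider the Hamilton flow $(y,\eta)\mapsto(x(t),\xi(t))$ of $\tilde H$. By Gr\"onwall's lemma its first derivatives belong to $\cS(\gamma)$, and $\partial x/\partial y=1+O(L)$. For small $c$ the eikonal equation $\partial_t\phi+\tilde H(t,x,\phi_x)=0$, $\phi(0,x,\eta)=x\cdot\eta$, therefore has a solution for $t\in[0,1]$, $x\in\R^3$, and $\frac14\le|\eta|\le4$. It is homogeneous of degree one in $\eta$, and
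\begin{equation}\label{eq:phi}
\nabla^2_{x,\eta}\phi\in\cS(\gamma),\quad\phi_{x\eta}=1+O(L),\quad\phi_x=\eta+O(rL),\quad\phi_\eta=x+O(r).
\end{equation}
Differentiating the equation twice in $\eta$ and integrating along a ray, we find
\begin{equation}\label{eq:Hess}
\phi_{\eta\eta}(1,x,\eta)=-\int_0^1\phi_{x\eta}^t\tilde H_{\xi\xi}\phi_{x\eta}\,dt.
\end{equation}

Let $\Xi(x,y)$ be the mean of $\phi_x$ over the segment from $y$ to $x$. For $a\in\cS(\gamma)$ we have
\begin{align*}
e^{-i\phi/h}\tilde H^w(e^{i\phi/h}a)&=e^{-ih\nabla_y\cdot\nabla_\xi}\big[\tilde H(t,\tfrac{x+y}2,\xi+\Xi)\,a(y)\big]_{y=x,\,\xi=0}\\
&\sim\tilde H(t,x,\phi_x)a-ih\big(\tilde H_\xi(t,x,\phi_x)\cdot\nabla+c_0\big)a+\sum_{k\ge2}h^kP_ka
\end{align*}
with $c_0\in\cS(\gamma)$. In the differential operator $P_k$, at least two of the $2k$ derivatives are $\xi$-derivatives of $\tilde H$. So $P_k$ maps $\cS(\gamma)$ into $\gamma^{2k-2}\cS(\gamma)$. We solve the transport equations
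\[
i(\partial_t+\tilde H_\xi\cdot\nabla+c_0)a_j=\sum_{k=2}^{j+1}P_ka_{j+1-k},\qquad a_0(0)=1,\quad a_j(0)=0\ \ (j\ge1).
\]
Then $a_j\in\gamma^{2j}\cS(\gamma)$, and $a_j$ is homogeneous of degree $-j$ in $\eta$. If $a=\sum h^ja_j$ is a sufficiently long finite sum, the amplitude of $(hD_t+\tilde H^w)(e^{i\phi/h}a)$ lies in $h^{20}\cS(\gamma)$. By \eqref{eq:phi} the kernel of the associated error operator decays rapidly for $|x-y|\gg1$. Schur's test and Duhamel's formula show that, up to an error $O(h^{10})$ in the operator norm of $L^2$, the rescaled operator $U(t_1,t_0)Q(t_0)^*$ has the kernel
\begin{equation}\label{eq:kernel}
W(x,y)=(2\pi h)^{-3}\!\int e^{\frac ih(\phi(1,x,\eta)-y\cdot\eta)}a(1,x,\eta)\,\psi_1(\eta)\,\tilde\chi_r\big(d(A(t_0,Ly),\eta)\big)\,d\eta.
\end{equation}
This error is acceptable by Bernstein's inequality and $h\le r^2$. Moreover, $W=O(h^\infty)$ for $|x-y|\gg r$, because $\gamma\ge r^{-1}$ and each integration by parts gains $h\gamma^2$. By \eqref{eq:Q} it suffices to estimate $SWS$.

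\smallskip
We next integrate out one variable. Write $\eta=l(\zeta w_1+\omega w_2+w_3)$ for a basis $(w_j)$, and let $\Psi(x,y,\zeta,\omega)$ be the phase of \eqref{eq:kernel} at $l=1$. Let $c_3\ll c_2\ll c_1$ be small constants. Suppose that $|\Psi_{\zeta\zeta}|\sim1$ for $|\zeta|,|\omega|\le c_1r$, and consider a piece of \eqref{eq:kernel} localized to $|\zeta|,|\omega|\le c_3r$.

If $|\Psi_\zeta(x,y,0,0)|\ge c_2r$, this piece is $O(h^\infty)$. If $|\Psi_\zeta(x,y,0,0)|\lesssim c_2r$, there is a unique critical point $\zeta_c(x,y,\omega)$, and $\nabla\zeta_c\in\cS(\gamma)$. The region $|\zeta-\zeta_c|\gtrsim\gamma^{-1}$ contributes $O(h^\infty)$. In the remaining region we substitute $\zeta=\zeta_c+z/\gamma$. Then $\gamma^2(\Psi-\Psi|_{\zeta=\zeta_c})$ and the amplitude are uniformly smooth in $(z,l,\gamma x,\gamma y,\gamma\omega)$. Stationary phase with the large parameter $(h\gamma^2)^{-1}$ shows that the piece equals
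\begin{equation}\label{eq:reduced}
h^{-\frac52}\iint e^{il\Phi(x,y,\omega)/h}b(x,y,l,\omega)\,dl\,d\omega+O(h^\infty),\qquad\Phi=\Psi|_{\zeta=\zeta_c}.
\end{equation}
Here $\nabla^2\Phi\in\cS(\gamma)$, and $\partial_l^jb\in\cS(\gamma)$ for all $j$.

Integrating by parts in $l$, we bound the main term by $h^{-5/2}\int_{|\omega|\le c_3r}\langle\Phi/h\rangle^{-2}d\omega$. We have $\Phi_{\omega\omega}=\det(\nabla^2_{\zeta,\omega}\Psi)/\Psi_{\zeta\zeta}$. If $|\Phi_{\omega\omega}|\gtrsim r$, the set $\{\omega:|\Phi|\le t\}$ has measure $O((t/r)^{1/2})$. Hence the piece is
\begin{equation}\label{eq:point}
O(h^{-5/2}r)\ \text{ always},\qquad O(h^{-2}r^{-1/2})\ \text{ if }|\det\nabla^2_{\zeta,\omega}\Psi|\gtrsim r.
\end{equation}

\subsection{The conical singularities}
We prove (b) and (c). Fix $x,y$ with $|x-y|\lesssim r$, and split \eqref{eq:kernel} into $O(1)$ cones of aperture $\ll c_3r$. Let the unit vector $w_3$ be the axis of one of them. By Lemma \ref{lem:cone}, the matrix $rH_{\xi\xi}(A(t_0,Ly),w_3)$ has orthonormal eigenvectors $w_1,w_2,w_3$ whose eigenvalues have moduli $\sim1$, $\sim r$, and $0$.

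Let $|\zeta|,|\omega|\le c_1r$. Along the corresponding ray, $(A,\xi)$ differs from $(A(t_0,Ly),\eta)$ by $O(rL)$. In particular $H_r=H$ there. By \eqref{eq:symb} and \eqref{eq:Hess} we get $|\Psi_{\zeta\zeta}|\sim1$ if $c_1$ and $c$ are small. In the original variables, kernels are multiplied by $L^{-3}=(\lambda h)^3$. The first bound in \eqref{eq:point} becomes $\lambda^3r^{3/2}\Lambda^{-1/2}$, which proves (b).

Along the ray, $\tilde H_{\xi\xi}$ changes by $O(L)$. So do its leading eigenvector and its kernel $\R\xi$, and hence also its remaining eigenvector. The two non-zero eigenvalues keep their signs. We evaluate \eqref{eq:Hess} on the two eigenvectors orthogonal to $\eta$ at time $0$, using $\phi_{x\eta}=1+O(L)$. This gives a matrix
\[
\begin{pmatrix}k_1&O(L)\\O(L)&k_2+O(L^2)\end{pmatrix},\qquad|k_1|\sim1,\quad|k_2|\sim r.
\]
In case (c) we have $L^2\le c^2r$, so the determinant has modulus $\sim r$. Since $\phi_{\eta\eta}\eta=0$, the same is true for $\det\nabla^2_{\zeta,\omega}\Psi$. The second bound in \eqref{eq:point} becomes $\lambda^3r^{1/2}\Lambda^{-1}$, which proves (c).

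\subsection{The Hamilton circles}
We prove (a), so that $r=1$ and $h=1/\Lambda$. We claim that for $0<\delta<1$ and all $\alpha>0$
\begin{equation}\label{eq:claim}
|\langle SWSf,g\rangle|\lesssim\Lambda^{\frac52}\alpha^{1-\delta}\|f\|_{L^1}\|g\|_{L^1}+\Lambda^{-\frac12}\alpha^{-2-\delta}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Suppose that $|f|\le1_E$ and $|g|\le1_F$, and let $m=(|E||F|)^{1/2}$. With $\alpha=(\Lambda^3m)^{-1/3}$, the right-hand side is $O(\Lambda^{-1/2}m(\Lambda^3m)^{(2+\delta)/3})$. This is the restricted weak type $(q',q)$ estimate for $q=6/(1-\delta)$, with constant $\Lambda^{3(1-2/q)-1/2}$. Real interpolation between different values of $\delta$ and rescaling give (a).

For $\alpha\lesssim\Lambda^{-1/4}$, the claim follows from the $L^2$-boundedness of $U$ and $Q$. So let $\alpha\ge C_\delta\Lambda^{-1/4}$. Then every kernel of size $O(\Lambda^2)$ is acceptable in \eqref{eq:claim}.

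By compactness and a finite partition of unity in \eqref{eq:kernel}, we may assume that $A(t_0,Ly)$ is close to a fixed $A_0$ and that the direction of $\eta$ is close to that of a fixed $w_3$. Put $H_0=H(A_0,\cdot)$. The sign of $H$ plays no role, so let $H_0(w_3)=1$. If the Hessian of $H_0$ at $w_3$ has rank two, then \eqref{eq:Hess} and \eqref{eq:point} show that the kernel is $O(\Lambda^2)$.

Otherwise $w_3$ is a Hamilton point, and we take the basis from Lemma \ref{lem:Ham}. We choose first $c_1$, then $c_2$, and finally the size of the neighbourhoods and $c$. We have $|\Psi_{\zeta\zeta}|\sim1$ by \eqref{eq:Hess}. The kernel is $O(h^\infty)$ unless $|x-y-\nabla H_0(w_3)|\le c_2$. We cover this set by products $X_i\times Y_i$ of balls of radius $\sim c_2$, where both families of balls have bounded overlap. By \eqref{eq:reduced} we are left with $\Lambda^{5/2}\sum_iK_i$, where $K_i$ has the form \eqref{eq:K} on $X_i\times Y_i$.

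We verify the hypotheses of Proposition \ref{prop:osc}. Condition (i) holds because $\gamma\lesssim\Lambda^{1/2}$. With $\eta_c=\zeta_cw_1+\omega w_2+w_3$ we have
\[
\nabla_x\Phi=\phi_x(1,x,\eta_c),\qquad\nabla_y\Phi=-\eta_c.
\]
The map $\eta\mapsto\phi_x(1,x,\eta)$ is homogeneous and $C^1$-close to the identity. This gives (ii) in both variables.

For (iii), let $\tilde H^\flat$, $\phi^\flat$, and $\eta_c^\flat$ be defined with $A^\flat$ in place of $A$. By \eqref{eq:A2} the two Hamilton vector fields differ by $O(\lambda^{-1/2})$ in $L^1_tL^\infty$. By Gr\"onwall's lemma the flows differ by $O(\lambda^{-1/2})$, and so
\[
|\nabla_{x,\eta}(\phi-\phi^\flat)|+|\eta_c-\eta_c^\flat|\lesssim\lambda^{-1/2}\le\Lambda^{-1/2}.
\]
We can thus take $\mathbf n=\phi_x^\flat(1,x,\eta_c^\flat)$ for the variable $x$, and $\mathbf n=-\eta_c^\flat$ for the variable $y$.

In the relevant region $\tilde H^\flat-H_0$ is small in $C^3_{x,\xi}$, again by \eqref{eq:A2}. Hence the flow of $\tilde H^\flat$ is $C^2$-close to that of $H_0$, and the gradient of $\phi^\flat(1,\cdot)$ is $C^2$-close to that of $x\cdot\eta-H_0(\eta)$. For the latter phase and $x-y=\nabla H_0(w_3)$, the critical point is $\zeta_0(\omega)$ by \eqref{eq:normal}. The implicit function theorem now shows that $\pm(\mathbf n,\partial_\omega\mathbf n,\partial_\omega^2\mathbf n)$ is as close as we wish to the invertible matrix $(w_3,w_2,\zeta_0''(0)w_1)$. This proves (iii) and (iv).

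To sum over $i$, let $\varphi_i$ and $\varphi_i'$ be translates of a real Schwartz function with Fourier support in $\{|\xi|\le\frac1{10}\}$, such that $\varphi_i\ge1$ on $X_i$ and $\varphi_i'\ge1$ on $Y_i$. We apply Proposition \ref{prop:osc} to the kernel $K_i(x,y)/(\varphi_i(x)\varphi_i'(y))$ and the functions $\varphi_i'Sf$ and $\varphi_iSg$. Since $\sum_i(|\varphi_i|+|\varphi_i'|)\lesssim1$, summation gives \eqref{eq:claim}. The proofs of Propositions \ref{prop:disp} and \ref{prop:dyadic} are complete. \hfill$\Box$

\section{Short-time estimates and conclusion of the proof of Theorem \ref{thm:main}}\label{s:short}

Let $\mathcal N$ denote the right-hand side of \eqref{eq:Str}. Since $\partial A\in L^1_TL^\infty$, the energy estimate gives $\|u\|_{L^\infty L^2}\lesssim\mathcal N$. Together with Sobolev embedding, this settles the case $p=\infty$ and the low frequencies. If $p<\infty$ and $\frac4p+\frac3q=\frac32$, we increase $p$ slightly and use H\"older's inequality in time. So we may assume $\frac4p+\frac3q<\frac32$.

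Let $S_\lambda$ be the spatial Littlewood--Paley projections, $u_\lambda=S_\lambda u$, and $F=-iA^{-1}(Pu-(\partial_tA)u)$. Then
\begin{equation}\label{eq:comm}
\begin{split}
(D_t+A^{-1}M(D))u_\lambda&=S_\lambda F+[A^{-1},S_\lambda]M(D)u,\\
\Pi Au_\lambda&=S_\lambda\Pi Au+\Pi[A,S_\lambda]u.
\end{split}
\end{equation}
At a fixed time, the two commutator terms are bounded in $L^2$ by $\|\nabla A\|_{L^\infty}\|u\|_{L^2}$ and by $\min(1,\lambda^{-1}\|\nabla A\|_{L^\infty})\|u\|_{L^2}$, respectively. Moreover, $\|S_\lambda\Pi Au\|_{L^2}\sim\lambda^{-1}\|S_\lambda\rho_{em}\|_{L^2}$. Thus $\|u_\lambda\|_{X(A)}\lesssim\mathcal N$ on $[0,T]$.

We shall split $[0,T]$ into $O(N)$ intervals $I$ on which
\begin{equation}\label{eq:short}
\|u_\lambda\|_{L^p(I;L^q)}\lesssim\lambda^\rho\|u_\lambda\|_{X(A)}.
\end{equation}
Here $N=\lambda^\sigma$ if $s>1$, and $N=\lambda^{1/3+\kappa}$ with arbitrarily small $\kappa>0$ if $s=1$. Summation over $I$ gives $\|u_\lambda\|_{L^p_TL^q}\lesssim N^{1/p}\lambda^\rho\mathcal N$, and summation over $\lambda$ proves the first assertion of the theorem.

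Inequality \eqref{eq:short} is scale invariant. We rescale $I$ to $[0,1]$, keep the name $A$, and denote the new frequency by $\tilde\lambda=\lambda|I|$. If $\tilde\lambda\lesssim1$, Bernstein's inequality suffices. Otherwise we note that $\|u_\lambda\|_{X(\tilde A)}\lesssim\|u_\lambda\|_{X(A)}$ whenever
\begin{equation}\label{eq:approx}
\tilde\lambda\|A-\tilde A\|_{L^1L^\infty}\lesssim1.
\end{equation}
So it is enough to find $\tilde A$ with \eqref{eq:approx} and $A^\flat$ such that the pair satisfies \eqref{eq:A1} and \eqref{eq:A2} at frequency $\tilde\lambda$. Both will be uniformly close to $A$, so their values lie in a slightly enlarged set $\cK$.

\emph{The case $1<s\le3$.} We take intervals of equal length $\sim\lambda^{-\sigma}$. Since $\sigma s/(1-\sigma)=(3-s)/4$, the rescaled coefficients satisfy
\[
\|\partial A\|_{L^\infty}\lesssim1,\qquad\|S_\nu A\|_{L^\infty}\lesssim\tilde\lambda^{\frac{s-3}4}\nu^{-s}\quad(\nu\ge1).
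\]
We set
\[
\Gamma=\tilde\lambda^{\max(\frac38,\frac{s+1}{4s})},\qquad\tilde A=S_{\le\Gamma}A,\qquad A^\flat=S_{\le\tilde\lambda^{1/4}}A.
\]
The exponent in $\Gamma$ is less than $\frac12$. Summing over $\nu$ gives \eqref{eq:approx}, \eqref{eq:A1} with $g=1$, and \eqref{eq:A2}. For $s=3$, the bound for $\nabla^3A^\flat$ follows directly from $A\in C^3$.

\emph{The case $s=1$.} We choose the intervals such that $|I|\le1/N$ and $\|\partial A\|_{L^1(I;L^\infty)}\le1/N$. After rescaling, $\|\partial A\|_{L^1L^\infty}\le1/N\le\tilde\lambda^{-1/2-\kappa}$. We extend $A$ in time by reflection. Let $\tilde A$ be its mollification in $(t,x)$ at scale $1/\Gamma$, where $\Gamma=\tilde\lambda^{1/2-\kappa}$. Then \eqref{eq:approx} holds, and
\[
\|\nabla^k\partial\tilde A(t)\|_{L^\infty}\lesssim_k\Gamma^kg_0(t)
\]
for a function $g_0$ with $\|g_0\|_{L^\infty}+\Gamma\|g_0\|_{L^1}\lesssim1$. This gives \eqref{eq:A1}. Pick $t_*$ with $\|\nabla A(t_*)\|_{L^\infty}\le\tilde\lambda^{-1/2}$, and let $A^\flat(x)$ be the mollification of $A(t_*,\cdot)$ at unit scale. Then \eqref{eq:A2} holds as well.

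\emph{The estimate without loss.} Let $s=3$ and $q<\infty$. Then $N=1$, and by Littlewood--Paley theory it suffices to show $\sum_\lambda\|u_\lambda\|^2_{X(A)}\lesssim\mathcal N^2$. Let $\tilde S_\lambda$ be an enlarged projection. Since $A\in C^3$, the first commutator in \eqref{eq:comm} is $O(\|\tilde S_\lambda u\|_{L^2}+\lambda^{-1}\|u\|_{L^2})$. With the energy estimate for $u_\lambda$ we get
\begin{align*}
\|u_\lambda\|_{X(A)}&\lesssim\|u_\lambda(0)\|_{L^2}+\|S_\lambda F\|_{L^1L^2}+\|\tilde S_\lambda u\|_{L^1L^2}\\
&\quad+\lambda^{\frac1p-1}\big(\|S_\lambda\rho_{em}(0)\|_{L^2}+\|S_\lambda\partial_t\rho_{em}\|_{L^1L^2}+\mathcal N\big).
\end{align*}
This is square summable by Minkowski's inequality. \hfill$\Box$

\section{Sharpness of the range and of the regularity}\label{s:sharp}

We prove Theorem \ref{thm:sharp}. Fix a constant fully anisotropic medium $(\eps_0,\mu_0)$, and let $H$ and $w_1,w_2,w_3$ belong to a Hamilton point as in \eqref{eq:normal}. We use the coordinates $z_j=x\cdot w_j$ and write $z=z_1$. Our media have the form
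\[
A=(1+V(t,z))^{-1}A_R,\qquad A_R=\diag(R^t\eps_0R,R^t\mu_0R),\quad R=R(t)\in SO(3),
\]
where $V$ and $R-1$ are small in $C^1$. They satisfy Assumption \ref{A}. For $k>0$ we set
\[
F(t,\zeta,\omega)=H\big(R(t)(\zeta w_1+\omega w_2+w_3)\big),\qquad\mathcal L=k^{-1}D_t+(1+V)F(t,k^{-1}D_z,\omega).
\]
In this section $c$ denotes small constants.

\begin{lemma}\label{lem:transfer}
Suppose that \eqref{eq:Str} holds for charge-free fields in the medium $A$. Let $I\subset[0,T]$ be an interval, $\lambda\gg1$, and $\theta\le c$. For $\lambda\le k\le2\lambda$ and $|\omega|\le\theta$, let $\varphi=\varphi_{k,\omega}$ be a function on $I\times\R$ with $z$-frequencies at most $c\lambda$ and
\begin{equation}\label{eq:quasi}
\|\varphi\|_{L^\infty L^2}+\lambda\|\mathcal L\varphi\|_{L^\infty L^2}\lesssim\ell^{1/2}.
\end{equation}
Suppose that for each $t$ in a set of measure $|I|/2$ there are real numbers $\alpha_j$ and an interval of length $\ell'$, independent of $(k,\omega)$, on which $|e^{-i(\alpha_0+k\alpha_1+k\omega\alpha_2)}\varphi-1|\le\frac12$. Then
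\begin{equation}\label{eq:lower}
\lambda^\beta\gtrsim|I|^{\frac1p}(\lambda^2\theta/\ell)^{\frac12-\frac1q}(\ell'/\ell)^{\frac1q}.
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\psi=\int_1^2\int_{-\theta}^\theta e^{i\lambda l(\omega z_2+z_3)}\varphi_{\lambda l,\omega}(t,z_1)\,d\omega\,dl.
\]
By Plancherel's theorem, $\psi$ and $f=(D_t+(1+V)H(RD))\psi$ are $O(\lambda^{-1}(\theta\ell)^{1/2})$ in $L^\infty L^2$. At the times in the hypothesis, $|\psi|\gtrsim\theta$ on a box of size $\sim\ell'\times(\lambda\theta)^{-1}\times\lambda^{-1}$.

Let $\mathbf e(t,\xi)$ be a unit eigenvector of $A_R^{-1}M(\xi)$ for the eigenvalue $H(R\xi)$, homogeneous of degree zero. We cut it off smoothly outside a conic region at frequency $\sim\lambda$ that contains $\supp\hat\psi$. Put $u=(1+V)\mathbf e(t,D)\psi$. Then $Au=A_R\mathbf e(t,D)\psi$ is divergence free. The commutator $[V,\mathbf e(t,D)]$ is $O(\lambda^{-1})$ on every $L^q$. Hence
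\[
\|Pu-iA_R\mathbf e(t,D)f\|_{L^2}\lesssim\|\psi\|_{L^2},\qquad\|\psi\|_{L^q}\lesssim\|\mathbf e(t,D)^*u\|_{L^q}\lesssim\lambda^\beta\|\langle D\rangle^{-\beta}u\|_{L^q}.
\]
We extend $u$ from $I$ to $[0,T]$ by solving $Pu=0$. It stays charge free, and the energy estimate controls $u(0)$. Now \eqref{eq:Str} gives \eqref{eq:lower}.
\end{proof}

Below, $G$ is a function with $\hat G\in C_c^\infty(\R)$ and $G(0)=1$, and $\chi\in C_c^\infty(\R)$ equals one on $[-1,1]$.

\subsection{Constant coefficients}
Let $V=0$, $R=1$, and $\varphi=e^{ik(\zeta_0(\omega)z-t)}G(\lambda^{1/2}z)$. By \eqref{eq:normal}, condition \eqref{eq:quasi} holds with $\ell=\lambda^{-1/2}$. The choice $\theta=c$, $\ell'=c/\lambda$ gives $\beta\ge\frac54-\frac3q$. The choice $\theta=\lambda^{-1/4}$, $\ell'=c\ell$ gives $\beta\ge\frac94(\frac12-\frac1q)$. Letting $\beta\to\rho$, we obtain the two conditions in \eqref{eq:new}. This proves (a).

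\subsection{Coefficients in $C^1$}
In this and the next subsection we take $\lambda=\lambda_n=2^{2^n}$ for large $n$, and intervals $I=I_n\subset(0,T)$ of length $\sim2^{-n}$ whose doubles are disjoint. We construct a perturbation for each $n$ and add these perturbations. Note that $|I|\sim1/\log\lambda$.

Let $R=1$, $K=\lambda^{1/3}/\log\lambda$, and $\ell=(\lambda K)^{-1/2}$. With $\pm$ the sign of $e(0,0)$, we put
\[
V=\pm K^2z^2\chi\big(z/(\ell\log\lambda)\big)\qquad\text{for }t\in I,
\]
and we cut off smoothly in time within the double of $I$. Then $\|V\|_{C^1}\lesssim(\log\lambda)^{-1/2}$, so the sum over $n$ converges in $C^1$. Set $E(\omega)=|e(\zeta_0(\omega),\omega)|^{1/2}$ and
\[
\varphi=e^{ik(\zeta_0(\omega)z-t)\mp iKE(\omega)t}\exp\Big(-\frac{kKz^2}{2E(\omega)}\Big).
\]
The Gaussian is an eigenfunction of $E^2k^{-2}D_z^2+K^2z^2$ with eigenvalue $KE/k$. On $\varphi$, the operator $k^{-1}D_z-\zeta_0(\omega)$ has size $(K/\lambda)^{1/2}$, and $V$ has size $K/\lambda$. By \eqref{eq:normal} we obtain
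\[
\|\mathcal L\varphi\|_{L^2}\lesssim(K/\lambda)^{3/2}\ell^{1/2}\le\lambda^{-1}\ell^{1/2}.
\]
The cutoff in $V$, and a truncation of $\varphi$ to frequencies at most $c\lambda$, cause errors $O(\lambda^{-\infty})$.

Take $\theta=c(K/\lambda)^{1/4}$. Then $K\theta^2\le c^2$ and $\lambda\theta^2\ell=c^2$. Since $E'(0)=0$ and $\zeta_0=O(\omega^2)$, Lemma \ref{lem:transfer} applies with $\ell'=c\ell$. We have $\lambda^2\theta/\ell\sim\lambda^{9/4}K^{3/4}=\lambda^{5/2}(\log\lambda)^{-3/4}$. Letting $n\to\infty$ proves (b).

\subsection{Coefficients in $C^s$ with $s<3$}
We may assume $s\ge1$. We construct a time-periodic medium which undoes the dispersion along the Hamilton circle in every period. A slight rotation of the crystal sorts the waves in $z$ according to $\omega$. A cubic and a quartic lens correct their phases, and the opposite rotation recombines them.

\emph{The rotation.} By \eqref{eq:normal}, near $w_3$ we have $H(\xi)=\nabla H(w_3)\cdot\xi\pm b(\xi)^2$ with $b$ smooth and homogeneous of degree $\frac12$. At $w_3$ we have $b=0$, $\nabla^2b(w_2,w_2)\ne0$, and $\nabla b$ is a non-zero multiple of $w_2\times w_3$. Moreover,
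\[
H_{\xi\xi}=\pm2(\nabla b\otimes\nabla b+b\nabla^2b).
\]
Consider $(F_{\zeta\omega},F_{\omega\omega})$ at $\zeta=\omega=0$ as a function of $R$. It vanishes at $R=1$. To first order, rotations about $w_3$ change the first component but not the second. Rotations that move $w_3$ in the direction of $\nabla b$ change the second. The function is thus a submersion at $R=1$. So there is a smooth curve $R_a$ with $R_0=1$ along which $F_{\zeta\omega}=a$ and $F_{\omega\omega}=0$.

Let $K\sim\lambda^\kappa$ with $K|I|\in\mathbb N$, where $\kappa>0$ is small. We measure time from the left endpoint of $I$. Fix a smooth $1$-periodic function $B\ge0$, $B\not\equiv0$, supported in $(\frac12,1)+\mathbb Z$. For $t\in I$ we set
\[
Z_1(t)=K^{-4}B(Kt),\qquad R(t)=R_{\dot Z_1(t)}.
\]
Taylor expansion gives
\begin{equation}\label{eq:Taylor}
\begin{split}
F&=f_0+f_1\omega+f_3\omega^3+f_4\omega^4\\
&\quad+(g_0+\dot Z_1\omega+g_2\omega^2)\zeta+m\zeta^2+O(|\omega|^5+|\zeta|^{5/2}).
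\end{split}
\end{equation}
The coefficients are smooth functions of $\dot Z_1(t)$. By \eqref{eq:normal}, the quantities $f_0-1$, $f_3$, and $m-e(0,0)$ are $O(K^{-3})$.

\emph{The lenses.} Choose smooth $1$-periodic functions $B_1,B_2$ of mean one, supported in $\{B>0\}$, such that $B_1B'$ and $B_2B'$ have different means. Let $N(t)=b_1B_1(Kt)+b_2B_2(Kt)$. We choose $b_1,b_2$ such that
\[
g_2+2mN\qquad\text{and}\qquad f_3+\tfrac13N\dot Z_1
\]
have mean zero. After the second condition is multiplied by $K^3$, this is a uniformly invertible linear system with bounded right-hand side. Hence $b_1,b_2=O(1)$. Define
\begin{gather*}
Z_0=\int_0^tg_0,\qquad Z_2=\int_0^t(g_2+2mN),\qquad V_3=-\frac{\dot N}{3Z_1^2},\\
\tilde f_4=f_4-mN^2+3V_3Z_1^2Z_2+V_3Z_1^3f_1/f_0.
\end{gather*}
Then $Z_2$ is periodic and $O(1/K)$, and $\tilde f_4$ is periodic and bounded. Integration by parts shows that $f_3+V_3Z_1^3$ has mean zero. Let $V_4=b_3Z_1^{-4}B_1(Kt)$, with $b_3=O(1)$ chosen such that $\tilde f_4+V_4Z_1^4$ has mean zero. We set
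\[
V=f_0^{-1}\big(V_3(z-Z_0)^3+V_4(z-Z_0)^4\big)\,\chi\big(\lambda^{1/4}(z-Z_0)\big).
\]
Both $V$ and $R-1$ vanish near the endpoints of $I$, and we extend them by zero. The derivatives of $V$ of order $j\le3$ are $O(K^C\lambda^{-(3-j)/4})$ with an absolute constant $C$. Thus
\[
\|V\|_{C^s}\lesssim K^C\lambda^{-\frac{3-s}4},\qquad\|R-1\|_{C^s}\lesssim K^{s-3}.
\]
If $\kappa$ is small compared with $3-s$, the sum over $n$ converges in $C^s$.

\emph{The approximate solutions.} Let $\theta=c(K/\lambda)^{1/4}$ and $y=z-Z_0-Z_1\omega-Z_2\omega^2$. We define
\begin{gather*}
\varphi=e^{ik(\Theta+N\omega^2y)}G(\lambda^{1/2}y),\\
\Theta=-\int_0^t\big(f_0+f_1\omega+(f_3+V_3Z_1^3)\omega^3+(\tilde f_4+V_4Z_1^4)\omega^4\big)\,dt'.
\end{gather*}
After conjugation with the exponential, $k^{-1}D_z$ acts on $G(\lambda^{1/2}y)$ as $\zeta=N\omega^2+k^{-1}D_y$. The operator $k^{-1}D_t$ acts as
\begin{equation}\label{eq:Dt}
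\dot\Theta+\dot N\omega^2y-\big(g_0+\dot Z_1\omega+(g_2+2mN)\omega^2\big)\zeta.
\end{equation}
Assign weight one to $\omega$, and weight two to $y$ and $\zeta$. Terms of weight at least five have relative size $O(K^C\lambda^{-5/4})$ in $L^2$, which is $O(\lambda^{-1})$ for small $\kappa$. The cutoff in $V$ equals one unless $|y|\gtrsim\lambda^{-1/4}$, where $\varphi$ is negligible. Up to such errors,
\begin{equation}\label{eq:VF}
VF=V_3Z_1^3\omega^3+3V_3Z_1^2\omega^2y+\big(V_4Z_1^4+3V_3Z_1^2Z_2+V_3Z_1^3f_1/f_0\big)\omega^4.
\end{equation}
We add \eqref{eq:Taylor}, \eqref{eq:Dt}, and \eqref{eq:VF}. All terms of weight at most four cancel, except for
\[
m(\zeta-N\omega^2)^2=mk^{-2}D_y^2.
\]
This term has relative size $O(\lambda^{-1})$. Hence \eqref{eq:quasi} holds with $\ell=\lambda^{-1/2}$.

In the first half of each period, $Z_1$, $N$, and the coefficient of $\omega^3$ in $\Theta$ vanish. The coefficient of $\omega^4$ in $\Theta$ is $O(1/K)$, so it contributes $O(c^4)$ to $k\Theta$. Also $|Z_2|\omega^2\ll\lambda^{-1/2}$. Thus Lemma \ref{lem:transfer} applies with an interval of length $\ell'=c\ell$ centred at $Z_0(t)$. Since $\lambda^2\theta/\ell\sim\lambda^{(9+\kappa)/4}$, letting $n\to\infty$ proves (c). \hfill$\Box$

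\end{document}
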